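\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rou}{\boldsymbol\mu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Normalisers of reflection subgroups\\ in finite unitary reflection groups}
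\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muraleedaran and Taylor proved that every parabolic subgroup of a finite
unitary reflection group has a complement in its normaliser. For arbitrary
reflection subgroups this can fail, and we determine exactly when. A reflection
subgroup $R$ has a complement in its normaliser $N$ if and only if every element
of $N/R$ of prime power order lifts to an element of $N$ of the same order. For
the groups $G(m,p,n)$ we express this as a numerical condition, and for the
primitive groups we list all the exceptions. In rank at least 3 the only
primitive groups with exceptions are $G_{29}$ and $G_{31}$.

\medskip
\noindent\emph{Keywords:} unitary reflection group, reflection subgroup,
normaliser, complement

\noindent\emph{2020 Mathematics subject classification:} 20F55
\end{abstract}

\section{Introduction}\label{sec:intro}
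Let $V$ be a complex vector space of finite dimension with a positive definite
hermitian form. A \emph{reflection} is an isometry of finite order whose fixed
points form a hyperplane, and its \emph{roots} are the non-zero vectors
orthogonal to that hyperplane. Throughout, $G$ is a finite \emph{unitary
reflection group}: a finite group of isometries of $V$ generated by reflections.

A \emph{reflection subgroup} of $G$ is a subgroup $R$ generated by reflections.
Its \emph{support} is the span of their roots and its \emph{rank} is the
dimension of the support. The \emph{parabolic} subgroups, that is, the pointwise
stabilisers of subspaces, are examples \cite{steinberg}. We write $N = N_G(R)$
and call $R$ \emph{complemented} if $N = R\rtimes H$ for some subgroup $H$.

If $R$ is complemented, every element of $N/R$ lifts to an element of $N$ of the
same order. So let us call a coset $gR\in N/R$ an \emph{obstruction} if its order
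is a prime power and it contains no element of that order. The aim of this paper
is to show that nothing else stands in the way of a complement, and to find all
the reflection subgroups that have an obstruction.

\begin{thm}\label{thm:main}
A reflection subgroup $R$ of a finite unitary reflection group $G$ is
complemented if and only if $N_G(R)/R$ contains no obstruction. The subgroups
that are not complemented are given by Theorem~\ref{thm:imprim} when
$G = G(m,p,n)$, and by Table~\ref{tbl:main} when $G$ is one of
$G_4$, \dots,~$G_{37}$.
\end{thm}

The criterion is false for general finite groups that normalise a reflection
group (Example~\ref{ex:Q8}). For $G(m,p,n)$ we prove it by reducing to a question
about the characters of a finite abelian group. The primitive groups of rank 2
are treated through their action on the sphere. For $G_{29}$ and $G_{31}$ we use
a map onto $\Sym(6)$ to move most normalisers into an imprimitive group. In the
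other primitive groups the field of definition is too small to allow an
obstruction. No machine computation is needed, but the proof relies on the
classification of Shephard and Todd \cite{ST} and we do not know a case-free
argument.

The closest earlier result is the theorem of Muraleedaran and Taylor \cite{MT}
that every parabolic subgroup is complemented. Their proof uses a computer for
some of the primitive groups; we recover the theorem as
Corollary~\ref{cor:para}. For real groups, an argument of Howlett \cite{howlett}
shows that all reflection subgroups are complemented (see
\cite[\S3]{GHM}). Gobet, Henderson and Marin \cite[\S6]{GHM} showed by example
that this fails for unitary groups. A complement is necessary for the splitting
of braid groups which they study, and it is used by Gobet and Marin \cite{GM} to
decompose the generic Hecke algebra of a normaliser. R\"ohrle and Schmitt
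\cite{RS} have decided which parabolic subgroups of quaternionic reflection
groups are complemented. An element-by-element splitting criterion for a
different extension, a quotient of the braid group, is due to Beck and Marin
\cite{BM}.

We write $\rou_m$ for the group of $m$th roots of unity, $\zeta_m$ for a
generator, and $\omega = \zeta_3$. The names of types of reflection groups are
explained in \S\ref{sec:tab}, and our general reference is \cite{LT}.

\section{Reduction to the irreducible case}\label{sec:reduction}
We use two observations without further comment. Suppose that
$R\subseteq M\subseteq N$. If $H$ is a complement to $R$ in $N$, then $H\cap M$ is
one in $M$. And an obstruction in $M/R$ is an obstruction in $N/R$.

Let $G = G_{(1)}\times\dots\times G_{(s)}$ be the decomposition of $G$ into
irreducible reflection groups. Each reflection lies in one factor, so $R$ and $N$
are the direct products of their intersections with the factors. Complements in
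the factors multiply to give a complement in $N$, and an obstruction in a factor
is an obstruction in $N/R$. Hence it suffices to prove Theorem~\ref{thm:main} for
irreducible $G$. We may also work with one factor of $R$ at a time.

\begin{defn}
Suppose that $R = R_1\times\dots\times R_s$, where the factors are non-trivial and
are permuted by $N$. Let $N_j$ be the normaliser of $R_j$ in $N$. Let $Y_j$ be an
$N_j$-invariant subspace on which $R_j$ acts faithfully and the other factors act
trivially. A \emph{lift} for $R_j$ is a homomorphism $\rho : N_j\to\GL(Y_j)$,
trivial on $R$, such that $\rho(g)\in (gR_j)|_{Y_j}$ for all $g\in N_j$.
\end{defn}

The next lemma is a form of the non-abelian Shapiro lemma (cf.\ \cite{GK}).

\begin{lemma}\label{lemma:lift}
If every factor $R_j$ has a lift, then $R$ is complemented.
\end{lemma}

\begin{proof}
Given a lift $\rho$ for $R_j$, put $H_j = \{\,g\in N_j\mid g|_{Y_j}=\rho(g)\,\}$.
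This is a complement to $R_j$ in $N_j$ and it contains the other factors. Choose
one $R_j$ from each $N$-orbit of factors and let $\Omega$ be the disjoint union of
the corresponding sets $N/H_j$. The rule $gH_j\mapsto gR_jg^{-1}$ is an
$N$-equivariant map from $\Omega$ onto the set of factors. Each factor acts
regularly on its own fibre and trivially on the others. So $N$ acts on the set of
sections of this map, and $R$ acts regularly on it. The stabiliser of a section is
a complement.
\end{proof}

\begin{cor}\label{cor:components}
Suppose that each irreducible component $R_j$ of $R$ has a complement in the group
$\Gamma_j$ induced by $N_j$ on the support of $R_j$. Then $R$ is complemented.
\end{cor}

\begin{proof}
Restriction to the support, followed by projection onto the complement, is a lift.
\end{proof}

\section{The imprimitive unitary reflection groups $G(m,p,n)$}\label{sec:imprim}
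For a monomial matrix $g$ let $\pi(g)$ be the product of its non-zero entries;
$\pi$ is a homomorphism. From now on `entry' means `non-zero entry'. Let $p$
divide $m$ and put $q = m/p$. The group $G = G(m,p,n)$ consists of the $n\times n$
monomial matrices $g$ with entries in $\rou_m$ such that $\pi(g)^q = 1$. We allow
$m = 1$ and $n = 1$, so that the symmetric and cyclic groups are included. The
standard basis vectors are $\eps_1$, \dots,~$\eps_n$.

\begin{defn}
Join $a$ and $b$ if some reflection in $R$ interchanges $\C\eps_a$ and $\C\eps_b$.
The connected components of the resulting graph on $\{1,\dots,n\}$ are the
\emph{blocks} of $R$.
\end{defn}

The diagonal matrices in $G(m,1,n)$ normalise $G$. After conjugating by one of
them, we may suppose that the reflections along a spanning tree of each block are
permutation matrices. Then (cf.\ \cite{taylor}) $R$ is the direct product, over
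the blocks $\Lambda$, of groups
\[
  R_\Lambda = G(d,e,k),\qquad\text{where $k = |\Lambda|$,\quad $d\mid m$,\quad and
  $f = d/e$ divides $q$.}
\]
When $k = 1$ we take $e = 1$. The parameters of another block $\Lambda'$ will be
written $d'$, $e'$, $f'$, $k'$. Note that $G(2,2,2)$ is a single block although it
is reducible.

The normaliser $L_\Lambda$ of $R_\Lambda$ in $G(m,1,k)$ consists of the matrices
$g$ whose entries all have the same $d$th power. Call this common power $u(g)$ and
put $w(g) = \pi(g)^f$. The homomorphism $(u,w)$ has kernel $R_\Lambda$, and it maps
$L_\Lambda$ onto the abelian group
\[
  \cA_\Lambda = \{\,(u,w)\in\C^\times\times\C^\times\mid u^{m/d} = 1,\ w^e = u^k\,\}.
\]
(For surjectivity, use the scalars and the matrices $\diag(\xi,1,\dots,1)$ with
$\xi\in\rou_d$.) The character $\psi_\Lambda = w^{q/f}$ of $\cA_\Lambda$
corresponds to $\pi^q$. Thus the cosets in $N/R$ that preserve every block form
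the group
\[
  \cA = \Bigl\{\,\alpha\in\prod_\Lambda\cA_\Lambda\Bigm|
  \prod_\Lambda\psi_\Lambda(\alpha_\Lambda) = 1\,\Bigr\}.
\]
Once a block $\Lambda$ is fixed, we regard $u$ and $w$ as characters of $\cA$. We
put $\cA[j] = \{\,\alpha\in\cA\mid\alpha^j = 1\,\}$. A character of $\cA$ is a
$j$th power if and only if it is trivial on $\cA[j]$.

\begin{defn}
For a block $\Lambda$, let $t$ be the largest divisor of $\gcd(k,m/d)$ whose prime
factors all divide $d$. The block is \emph{good} if $w$ is trivial on $\cA[tf]$.
\end{defn}

\begin{lemma}\label{lemma:good}
If $\Lambda$ is good and $R_\Lambda\ne1$, then $R_\Lambda$ has a lift.
\end{lemma}

\begin{proof}
Let $\alpha\in\cA[td]$. Then $\alpha^e\in\cA[tf]$ and so
$u(\alpha)^k = w(\alpha^e) = 1$. The order of $u(\alpha)$ therefore divides $k$,
$m/d$ and $td$, and hence it divides $t$. Consequently there are characters $\chi$
and $\eta$ of $\cA$ such that
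\[
  u^t = \chi^{td}\quad\text{and}\quad w = \eta^{tf}.
\]
Put $\chi_1 = \eta\chi^{1-k/t}$ and $\chi_j = \chi$ for $2\le j\le k/t$. Since
$\eta^{td} = w^e = u^k = \chi^{kd}$, we have $\chi_j^{td} = u^t$ for all $j$. Thus
$\theta_j = u\chi_j^{-d}$ takes its values in $\rou_t$.

Choose $t$ numbers whose $d$th powers equal $\zeta_t$. Their product lies in
$\rou_d$, so after adjusting one of them we may take it to be $1$. Let $c$ be a
$t\times t$ monomial matrix with these entries whose underlying permutation is a
$t$-cycle. Then $c^t = 1$, and $\sigma(\zeta_t^j) = c^j$ defines a representation
of $\rou_t$. The entries of $\sigma(\xi)$ have $d$th power $\xi$, and
$\pi(\sigma(\xi)) = 1$. Define
\[
  \rho_0(\alpha) = \bigoplus_{j=1}^{k/t}\chi_j(\alpha)\,\sigma(\theta_j(\alpha))
  \qquad(\alpha\in\cA).
\]
The entries of $\rho_0(\alpha)$ have $d$th power $u(\alpha)$, and
$\pi(\rho_0(\alpha)) = \prod_j\chi_j(\alpha)^t = \eta(\alpha)^t$. So $\rho_0$ is a
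homomorphism $\cA\to L_\Lambda$ such that $\rho_0(\alpha)$ has image
$\alpha_\Lambda$ in $\cA_\Lambda$.

It remains to pass from $\cA$ to the stabiliser $N_\Lambda$ of $\Lambda$ in $N$.
Call two blocks similar if they have the same parameters. An element $g\in N$
preserves the numbers of diagonal and non-diagonal reflections in a block.
Therefore it takes each block $\Lambda'$ to a similar block, and the corresponding
$k'\times k'$ submatrix $g_{\Lambda'}$ lies in $L_{\Lambda'}$. Divide the blocks
other than $\Lambda$ into similarity classes and choose a representative of each
class. For $g\in N_\Lambda$ define $\tau(g)\in\prod\cA_{\Lambda'}$ as follows. Its
component at $\Lambda$ is the image of $g_\Lambda$. Its component at a
representative is the product of the images of the $g_{\Lambda'}$, as $\Lambda'$
runs through that class. All other components are $1$.

Because the groups $\cA_{\Lambda'}$ are abelian, $\tau$ is a homomorphism. It is
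trivial on $R$, and $\tau(g)\in\cA$ because $\pi(g)^q = 1$. Hence
$\rho_0\circ\tau$ is a lift.
\end{proof}

For a fixed prime $\ell$, let $v$ denote the $\ell$-adic valuation.

\begin{lemma}\label{lemma:bad}
If some block is not good, then $\cA$ contains an obstruction.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is not good. For some prime $\ell$ dividing $d$ there is an
$\ell$-element $\alpha\in\cA[tf]$ with $w(\alpha)\ne1$. Put $T = v(t)$ and
$J = T+v(f)$, so that $\alpha^{\ell^J} = 1$. The element $\beta$ with component
$(\zeta_{\ell^T},1)$ at $\Lambda$ and trivial components elsewhere belongs to
$\cA[\ell^T]$. Replacing $\alpha$ by $\alpha\beta$ if necessary, we may suppose
that the order of $u(\alpha)$ is at least $\ell^T$.

Suppose that the coset $\alpha$ contains an element $x$ with $x^{\ell^J} = 1$.
Consider a cycle of the permutation underlying $x_\Lambda$. Its length is $\ell^j$
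for some $j\le J$. If $c$ is the product of the entries along it, then
\[
  c^{\ell^{J-j}} = 1\quad\text{and}\quad c^d = u(\alpha)^{\ell^j}.
\]
If $j<T$, the second equation shows that the order of $c^d$ is at least
$\ell^{T-j}>1$, and the first then shows that it is at most $\ell^{T-j-v(e)}$.
This forces $v(e) = 0$ and $u(\alpha)^{\ell^T} = 1$. But then
$w(\alpha)^e = u(\alpha)^k = 1$, which is impossible because $w(\alpha)$ is a
non-trivial $\ell$-element.

Thus $j\ge T$, and so $c^f = 1$, for every cycle. This gives
$w(\alpha) = \pi(x_\Lambda)^f = 1$, a contradiction. Hence $\alpha$ is an
obstruction.
\end{proof}

\begin{thm}\label{thm:imprim}
For a reflection subgroup $R$ of $G(m,p,n)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is not complemented.
\item $N/R$ contains an obstruction.
\item There are a block $\Lambda$ and a prime $\ell$ dividing $d$ such that, with
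$T = \min\{v(k),v(m/d)\}$, both of the following hold:
\begin{enumerate}[(a)]
\item either $v(e)>0$ and $T+v(f)>0$, or $v(e) = 0$ and $v(m/d)>v(k)$;
\item either $v(f)<v(q)$, or there is another block $\Lambda'$ with $T+v(f')>0$
for which
\[
  v(d')>v(q)\quad\text{or}\quad v(k')<\min\{v(p),\,v(d')+T\}.
\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{lemma:lift}, \ref{lemma:good} and \ref{lemma:bad}, each of (i) and
(ii) holds if and only if some block is not good. A block $\Lambda$ is not good if
and only if, for some prime $\ell$ dividing $d$, there exists
$\alpha\in\cA[\ell^J]$ with $w(\alpha)$ of order $\ell$, where $J = T+v(f)$.

For any block $\Lambda'$, the second coordinates of the elements of
$\cA_{\Lambda'}[\ell^J]$ form a cyclic $\ell$-group whose order has valuation
\begin{equation}\label{eqn:order}
  \min\bigl\{J,\ v(e')+(\min\{J,v(m/d')\}-v(k'))^+\bigr\},
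\end{equation}
where $x^+ = \max\{x,0\}$. Take $\Lambda' = \Lambda$. If $v(e)>0$, then
\eqref{eqn:order} is positive if and only if $J>0$. If $v(e) = 0$, then $v(f)>0$
and \eqref{eqn:order} is positive if and only if $v(m/d)>v(k)$. So (a) says that
there exists $\alpha_\Lambda\in\cA_\Lambda[\ell^J]$ whose second coordinate has
order $\ell$.

If $v(f)<v(q)$, then $\psi_\Lambda(\alpha_\Lambda) = 1$ and we may take the other
components of $\alpha$ to be trivial. If $v(f) = v(q)$, then
$\psi_\Lambda(\alpha_\Lambda)$ has order $\ell$. In that case $\alpha_\Lambda$
extends to an element of $\cA[\ell^J]$ if and only if $\psi_{\Lambda'}$ is
non-trivial on $\cA_{\Lambda'}[\ell^J]$ for some $\Lambda'\ne\Lambda$; that is, if
and only if \eqref{eqn:order} exceeds $v(q)-v(f')$. As $J = T+v(q)$, this means
that $T+v(f')>0$ and
\[
  v(d')+(\min\{T+v(q),v(m/d')\}-v(k'))^+>v(q).
\]
Since $v(m) = v(p)+v(q)$, this is the second alternative in (b).
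\end{proof}

\begin{cor}
Let $n\ge2$. All reflection subgroups of $G(m,p,n)$ are complemented if and only
if every prime $\ell$ with $\ell^2\mid m$ satisfies $\ell\nmid q$ and $\ell\ge n$.
\end{cor}

\begin{proof}
Condition (a) implies $\ell^2\mid m$. If $\ell\nmid q$, then (a) implies
$\ell\mid k$ and (b) requires a second block, so $n>\ell$. Conversely, suppose that
$\ell^2\mid m$. If $\ell\mid q$, then (a) and (b) hold for
$G(\ell,1,1)\times G(\ell,1,1)$. If $\ell\nmid q$ and $n>\ell$, they hold for
$G(\ell,\ell,\ell)$.
\end{proof}

The following two cases of the theorem will be needed in \S\ref{sec:gauss}.

\begin{example}\label{ex:42}
In $G(4,2,n)$, condition (a) holds for the blocks $G(2,2,k)$ with $k$ even,
$G(2,1,k)$ with $k$ odd, and $G(4,2,k)$ with $k\ge2$. For the first kind (b) always
holds. For the other two kinds $T = 0$, and (b) asks for another block of one of
these two kinds. So $R$ has an obstruction if and only if it has a block of the
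first kind, or at least two blocks of the second and third kinds.
\end{example}

\begin{example}\label{ex:44}
In $G(4,4,n)$, condition (a) holds only for $G(2,2,k)$ with $k$ even. So $R$ has an
obstruction if and only if it has such a block together with another block for
which $d'>1$ or $k'$ is odd.
\end{example}

\section{Chambers and reflection subgroups of Coxeter type}\label{sec:cox}
In this section $\Gamma$ is a finite subgroup of $\GL(Y)$ and $R$ is a reflection
group which is normal in $\Gamma$ and preserves a real form $Y_0$ of $Y$. We begin
with Howlett's argument \cite{howlett}, twisted by a character.

\begin{lemma}\label{lemma:chamber}
Suppose that $\Gamma$ has a linear character $\chi$, trivial on $R$, such that
$\chi(g)^{-1}g$ preserves $Y_0$ for all $g\in\Gamma$. Then $R$ has a complement in
$\Gamma$.
\end{lemma}

\begin{proof}
The map $g\mapsto\chi(g)^{-1}g$ defines an action of $\Gamma$ on $Y_0$ which extends
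that of $R$ and permutes the chambers of $R$. Since $R$ acts regularly on its
chambers, the stabiliser of a chamber is a complement.
\end{proof}

Now suppose that $R$ is irreducible on $Y$. Its invariant real form and its
invariant quadratic form are then unique up to scalars. It follows that every
$g\in\Gamma$ can be written as
\begin{equation}\label{eqn:real}
  g = \lambda y\delta,
\end{equation}
where $\lambda$ is a root of unity, $y\in R$, and $\delta$ is an orthogonal
transformation of $Y_0$ which permutes the simple roots, taken to have length $1$.
The number $\nu(g) = \lambda^2$ is the factor by which $g$ multiplies the quadratic
form. Thus $\nu$ is a character of $\Gamma$ that is trivial on $R$.

\begin{lemma}\label{lemma:typeA}
If $R$ has type $A_k$ with $k\ge2$, the scalars in $\Gamma$ form a complement to $R$.
\end{lemma}

\begin{proof}
The non-trivial diagram automorphism lies in $-R$, and $R$ has trivial centre.
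\end{proof}

The next lemma is close in spirit to the results on parabolic subgroups of Coxeter
type in \cite[\S\S4--5]{MT}.

\begin{lemma}\label{lemma:field}
Let $K$ be a subfield of $\C$ whose roots of unity lie in $\rou_6$ and which does
not contain $\sqrt{-2}$. Suppose that $\Gamma$ preserves a $K$-form of $Y$ and that
$R$ is irreducible, but not of type $I_2(2j)$ with $j\ge3$. Then $R$ has a
complement in $\Gamma$.
\end{lemma}

\begin{proof}
A multiple of the quadratic form is defined over $K$, so $\nu$ takes its values in
$\rou_6$. If $\nu^3 = 1$, then $\chi = \nu^2$ satisfies $\chi^2 = \nu$ and
Lemma~\ref{lemma:chamber} applies.

Otherwise $\nu$ takes the value $-1$ and, by \eqref{eqn:real}, $\Gamma$ contains an
element $i\delta$ or $-i\delta$. The root lines of $R$ are defined over $K$. If
$y\delta a = a$ for some $y\in R$ and some simple root $a$, then an element of
$\Gamma$ acts on $\C a$ as $\pm i$, whereas $i\notin K$. So $R$ has two classes of
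reflections and $\delta$ interchanges them. Hence $R$ has type $B_2$ or $F_4$, and
$\delta$ interchanges two simple roots $a$ and $b$ whose reflections $r_a$ and $r_b$
have product of order $4$. On the plane spanned by $a$ and $b$, the element
$\delta r_a$ is a rotation of order $8$. The plane is defined over $K$ and the trace
of $\pm i\delta r_a$ on it is $\pm\sqrt{-2}$, a contradiction.
\end{proof}

\section{The primitive unitary reflection groups}\label{sec:prim}

\subsection{The groups of rank 2}
Let $G$ be one of $G_4$, \dots, $G_{22}$. Let $Z$ be its centre, let $z$ be the
order of the Sylow 2-subgroup of $Z$, and use a bar for images in $G/Z$. The facts
about these groups that we use can be found in \cite[Chapter~6]{LT}.

The group $\bar G$ is $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. It acts by rotations on the
sphere of lines of $V$, and orthogonal lines are antipodal. An \emph{axis of order}
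$n>1$ is a pair of orthogonal lines whose pointwise stabiliser in $\bar G$ has order
$n$. The lines on axes form three orbits. Table~\ref{tbl:rk2} gives $|Z|$ and, for
each orbit, the order of the cyclic group generated by the reflections with a given
root line. In all cases $z\le8$, the odd part of $|Z|$ is square-free, and the
exponent of $G$ divides $120$.

\begin{lemma}\label{lemma:red}
Suppose that $R$ is reducible on $V$. Then $N/R$ contains an obstruction if $R$ is a
non-parabolic subgroup of type $A_1$, or has type $A_1+\Z_4$, or has type $2A_1$
with $z\ge4$, or has type $2\Z_4$ with $z = 8$. In all other cases $R$ is
complemented.
\end{lemma}

\begin{proof}
We may suppose that $R\ne1$. In coordinates along an axis, of order $n$ say,
$R = \rou_a\times\rou_b$ with $a\ge b$. The diagonal matrices in $G$ form an abelian
group $D$ with $|D:Z| = n$, and $D$ is the normaliser in $N$ of each irreducible
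component of $R$. By Lemma~\ref{lemma:lift}, $R$ is complemented if it is a direct
factor of $D$. The Sylow subgroups of $D$ of odd order are elementary abelian, so
only the prime $2$ needs attention. If $n$ is odd, then so is $|R|$ and we are done.

Let $n$ be even. The two lines of the axis lie in the same orbit, and the
reflections on either line generate a group of order $e\in\{2,4\}$. We have $e = n$
except on the axes of order $4$ in $G_{13}$ and $G_{15}$. Suppose that $e = 4$ and
that $a$ or $b$ is $2$. If $r$ is a reflection of order $4$ on the corresponding
line, then $rR$ has order $2$ and all its elements have an eigenvalue $\pm i$. So
$rR$ is an obstruction. In the remaining cases $a = e$ and $b\in\{1,e\}$.

Let $b = 1$. If $e = n$, then $D = R\times Z$. If $e\ne n$, then
$\det(G)\subseteq\rou_6$ and $D = R\times\{\,g\in D\mid\det g\in\rou_3\,\}$.

Let $b = e$. If $2e$ divides $z$, the coset $\zeta_{2e}R$ is an obstruction. If not,
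then $e = n$, so $D = ZR$ and $R$ is the Sylow 2-subgroup of $D$.
\end{proof}

For irreducible $R$ the centre of $R$ is $Z\cap R$. Let $c$ be the order of its
Sylow 2-subgroup.

\begin{lemma}\label{lemma:scalar}
Suppose that $R$ is irreducible. Then $ZR/R$ contains an obstruction if
\begin{enumerate}[(i)]
\item $z\ge4$ and $R$ is $I_2(6)$, $I_2(10)$, $G(6,2,2)$ or $G(10,2,2)$; or
\item $z = 8$ and $R$ is $B_2$, $G(4,2,2)$, $G(8,4,2)$, $G_4$, $G_5$, $G_6$, $G_7$,
$G_{13}$ or $G_{15}$.
\end{enumerate}
In all other cases $R$ has a complement in $ZR$.
\end{lemma}

\begin{proof}
We have $ZR = \langle\zeta_z\rangle R\times C$, where $C$ is central of odd order,
and the coset $\zeta_zR$ has order $z/c$. This coset contains an element of order
$z/c$ if and only if
\begin{equation}\label{eqn:star}
  \text{$y^{z/c}$ is a scalar of order $c$ for some $y\in R$.}
\end{equation}
So there is a complement if \eqref{eqn:star} holds and an obstruction if it does
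not. It certainly holds if $c = 1$ or $c = z$. If $R$ is imprimitive, $\bar R$ is
dihedral of order $4$, $6$, $8$ or $10$. The imprimitive groups with $c = 2$ or
$c = 4$ are therefore those named below.

Let $c = 2$ and $z\ge4$. The groups in (i) have elementary abelian Sylow
2-subgroups, so \eqref{eqn:star} fails. The Sylow 2-subgroups of $B_2$, $G_4$,
$G_5$, $G_{16}$, $G_{18}$ and $G_{20}$ are non-abelian of order $8$, so
\eqref{eqn:star} holds for $z = 4$ and fails for $z = 8$. (The last three groups do
not occur when $z = 8$.) The groups $I_2(8)$, $G_{12}$ and $G_{14}$ contain an
element with fourth power $-1$, so \eqref{eqn:star} holds.

Let $c = 4$ and $z = 8$. The groups $G(4,1,2)$, $G_8$ and $G_{10}$ contain an
antidiagonal matrix with entries $1$ and $i$, whose square is $i$. In the other
groups, namely $G(4,2,2)$, $G(8,4,2)$, $G_6$, $G_7$, $G_{13}$ and $G_{15}$, all
determinants lie in $\rou_6$. So $y^2 = \pm i$ is impossible.
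\end{proof}

\begin{thm}\label{thm:rk2}
Let $G$ be primitive of rank $2$. If $R$ is listed in Table~\ref{tbl:main}, then
$N/R$ contains an obstruction. Otherwise $R$ is complemented.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:red} we may suppose that $R$ is irreducible, so that $\bar R$ is
not cyclic. The non-cyclic subgroups of $\bar G$ are self-normalising, apart from
the four-groups and $\Alt(4)\subset\Sym(4)$. If $R$ is $G_4$ or $G_6$, the root
lines of its reflections of order $3$ are the vertices of a tetrahedron, and so
$\bar N = \bar R$. Hence $N = ZR$, and Lemma~\ref{lemma:scalar} decides the
question, unless $R$ is $B_2$ or $G(4,2,2)$, or $\bar G = \Sym(4)$ and $R$ is $G_5$
or $G_7$. For these four types Lemma~\ref{lemma:scalar} gives an obstruction when
$z = 8$, so let $z\le4$.

Suppose that $\bar G\ne\Sym(4)$, so that $|\bar N:\bar R|$ divides $3$. The
reflections of $B_2$ lie on just two of the three axes of $\bar R$, and hence
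$N = ZR$ in this case. The group $G(4,2,2)$ is a normal Sylow 2-subgroup of $N$ and
is complemented by the Schur--Zassenhaus theorem.

Suppose that $\bar G = \Sym(4)$, and let $\cT\subset\cO\subset\SL_2(\C)$ be the
binary tetrahedral and octahedral groups. Then $G$ is $G^0$ or $G^0\times\rou_3$,
where $G^0$ is $G_8$, $G_{12}$ or $G_{13}$. Also $G_5 = \cT\times\rou_3$ and
$G_7 = \rou_4\cT\times\rou_3$. Discarding the factors $\rou_3$, it is enough to
consider $R^0 = B_2$, $G(4,2,2)$, $\cT$ and $\rou_4\cT$ in $G^0$.

Let $G^0 = G_8$ and let $r$ be a reflection of order $4$. The kernel of $\det$ is
$\cT$, so $\langle r\rangle$ is a complement to $\cT$. The groups $G(4,2,2)$ and
$\rou_4\cT$ are normal, contain $r^2$, and have determinants $\pm1$. An involution
has determinant $\pm1$, so $rR^0$ is an obstruction in both cases. If $R^0 = B_2$,
take coordinates along the third axis of $\bar R$. Then $R^0 = G(4,4,2)$, its
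normaliser is $G(4,1,2)$, and $\diag(i,1)$ generates a complement.

The other two groups are $G_{12} = \cT\cup i(\cO\setminus\cT)$ and
$G_{13} = \rou_4\cO$. A reflection on an axis of order $2$ generates a complement to
$\cT$ in $G_{12}$ and to $\rou_4\cT$ in $G_{13}$. The coset $\cO\setminus\cT$
contains no involution, so it is an obstruction for $\cT$ in $G_{13}$.

The group $G(4,2,2)$ occurs in $G_{13}$ but not in $G_{12}$. If $\bar R$ is the
normal four-group, a reflection subgroup of type $A_2$ is a complement. Otherwise
$R^0$ has index $2$ in its normaliser, and a reflection on one of the two axes of
order $4$ not belonging to $\bar R$ generates a complement.

Finally let $R = B_2$. If the two axes that carry its reflections have different
orders, then $N = ZR$ and Lemma~\ref{lemma:scalar} gives a complement. If they have
the same order, the third axis has order $4$, and in coordinates along it
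$R = G(4,4,2)$. The element $g = i\diag(\zeta_8,\zeta_8^{-1})$ belongs to $G_{12}$,
normalises $R$, and has its square in $R$. The diagonal elements of $gR$ have order
$8$ and the antidiagonal ones have square $-1$. So $gR$ is an obstruction.

Table~\ref{tbl:rk2} shows which of these types occur in each group, and this gives
the rows of Table~\ref{tbl:main}.
\end{proof}

\subsection{The groups of rank at least 3, other than $G_{29}$ and $G_{31}$}

\begin{thm}\label{thm:rk3}
If $G$ is primitive of rank at least $3$ and is neither $G_{29}$ nor $G_{31}$, then
every reflection subgroup of $G$ is complemented.
\end{thm}

\begin{proof}
If $G$ is real, apply Lemma~\ref{lemma:chamber} with $\chi = 1$. Otherwise $G$ is
one of $G_{24}$, $G_{25}$, $G_{26}$, $G_{27}$, $G_{32}$, $G_{33}$ and $G_{34}$. Its
field of definition $K$ is $\Q(\sqrt{-7})$, $\Q(\omega)$ or $\Q(\omega,\sqrt5)$,
and each of these satisfies the hypotheses of Lemma~\ref{lemma:field}. Write
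$\rou_K$ for the group of roots of unity in $K$. The irreducible parabolic subgroups
of $G$ of rank $2$ are among $A_2$, $B_2$, $I_2(5)$, $G(3,1,2)$ and $G_4$ (see
\cite{OS} or \cite[\S6]{MT}). Therefore $G$ has no reflection subgroup $G_5$, $G_7$,
or $I_2(d)$ with $d\ge6$.

Let $R_1$ be an irreducible component of $R$, with support $Y$, and let $\Gamma$ be
the group induced on $Y$ by its normaliser in $N$. Then $\Gamma$ preserves a
$K$-form of $Y$. By Corollary~\ref{cor:components} it is enough to find a complement
to $R_1$ in $\Gamma$. If $R_1$ is real, use Lemma~\ref{lemma:field}.

Suppose that $R_1$ is not real. If $R_1 = G(d,e,k)$ with $k\ge2$, its field of
definition is $\Q(\zeta_d)$ and it contains $I_2(d)$, whence $d = 3$. By the
description of normalisers in \cite[3.13]{BMM} (see also \cite[\S3]{MM}), the
normaliser of $R_1$ in $\GL(Y)$ is $\C^\times R_1^+$, where
\begin{enumerate}[(a)]
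\item $R_1^+ = R_1$ if $R_1$ is cyclic, $G(3,1,k)$, or a non-real primitive group
other than $G_5$ and $G_7$;
\item $R_1^+ = G(3,1,k)$ if $R_1 = G(3,3,k)$ with $k\ge4$;
\item $R_1^+ = G_{26}$ if $R_1 = G(3,3,3)$.
\end{enumerate}
In each case $R_1^+$ has the same field of definition as $R_1$. Since $R_1$ is
absolutely irreducible, $R_1^+$ preserves the given $K$-form and so
$\Gamma\subseteq\rou_KR_1^+$. We show that $R_1$ has a complement in this larger
group.

In case (a), $R_1\cap\rou_K$ is a direct factor of $\rou_K$, because $|\rou_K|$ is
square-free. The other factor is a complement. In case (b), the elements $-1$ and
$\diag(\omega,1,\dots,1)$ generate a complement. In case (c), we have
$\rou_K\subset G_{26}$ and $|G_{26}:R_1| = 24$. Consider a parabolic subgroup
$G_4\simeq\SL(2,3)$ of $G_{26}$. Each of its non-trivial normal subgroups contains
its involution, which has determinant $1$. But the involutions of $G(3,3,3)$ are
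reflections. Thus $G_4\cap R_1 = 1$ and $G_4$ is a complement.
\end{proof}

\subsection{The groups $G_{29}$ and $G_{31}$}\label{sec:gauss}
The group $G_{31}$ is generated by $G(4,2,4)$ and the reflection of order $2$ with
root $(1,1,1,1)$. Its matrices have entries in $\Q(i)$ and its centre is $\rou_4$.
We use its classical action on six quartic forms (\cite{maschke}; see also
\cite{BBR}). Put
\begin{gather*}
  S = \textstyle\sum_j x_j^4,\qquad P = x_1x_2x_3x_4,\\
  X_2 = x_1^2x_2^2+x_3^2x_4^2,\qquad X_3 = x_1^2x_3^2+x_2^2x_4^2,\qquad
  X_4 = x_1^2x_4^2+x_2^2x_3^2,
\end{gather*}
and define
\begin{gather*}
  \Phi_1 = S-6(X_2+X_3+X_4),\qquad
  \Phi_j = S+6(X_2+X_3+X_4)-12X_j\quad(j = 2,3,4),\\
  \Phi_5 = -2S-24P,\qquad\Phi_6 = -2S+24P.
\end{gather*}
The group $G_{31}$ permutes these forms, giving an epimorphism
$\phi : G_{31}\to\Sym(6)$. The kernel $E$ has order $64$. It is generated by
$\rou_4$, the diagonal sign matrices of determinant $1$, and the double
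transpositions of the coordinates.

Exactly four of the $60$ reflections lie over each transposition $(a\,b)$, and their
hyperplanes are given by the linear factors of $\Phi_a-\Phi_b$. These four
reflections have orthogonal roots and are conjugate under $E$; we call them a
\emph{frame}. The frame over $(5\,6)$ consists of the diagonal reflections. The
preimage of the stabiliser of a point is $G_{29}$. Factorising the differences
$\Phi_a-\Phi_b$ and comparing orders gives the following.
\begin{center}
\begin{tabular}{lll}
\toprule
subgroup of $\Sym(6)$&group generated by its frames&preimage\\
\midrule
$\Sym\{1,2,3,4\}\times\Sym\{5,6\}$&$G(4,2,4)$&$G(4,2,4)$\\
$\Sym\{1,2,3,4\}$&$G(4,4,4)$&$G(4,4,4)$\\
$\Sym\{2,3,4\}$&$D_4 = G(2,2,4)$&$\rou_4D_4$\\
$\Sym\{2,3,4\}\times\Sym\{5,6\}$&$B_4 = G(2,1,4)$&$\rou_4B_4$\\
$\Sym\{2,3,4\}\times\Sym\{1,5,6\}$&$F_4$&$\rou_4F_4$\\
$\langle(1\,2),(3\,4),(5\,6)\rangle$&$G(4,2,2)\times G(4,2,2)$&\\
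\bottomrule
\end{tabular}
\end{center}

For a reflection subgroup $R$, the group $\phi(R)$ is generated by transpositions
and is therefore the product of the symmetric groups on its orbits. The partition of
$6$ formed by the orbit lengths is the \emph{shape} of $R$. The group $\phi(N)$
permutes the orbits, and by conjugating in $G_{31}$ we may relabel the six points as
we please.

A subgroup of type $2A_1$ is parabolic if and only if its reflections lie in
different frames. Indeed, we may take its roots to be $\eps_1$ and $\eps_2$, or else
$\eps_1$ and $\eps_2-\xi\eps_3$ with $\xi\in\rou_4$. Only in the first case does
their span contain further root lines. This holds in $G_{29}$ too, where a frame lies
in a subgroup of type $B_4$.

\begin{lemma}\label{lemma:large}
If the shape of $R$ is $3^2$, $5\,1$ or $6$, then $R$ is $2A_2$, $F_4$, $A_4$,
$G_{29}$ or $G_{31}$, and $R$ has a complement in its normaliser $N$ in $G_{31}$.
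\end{lemma}

\begin{proof}
If the shape is $3^2$, we may suppose that $R\subseteq F_4$. Then $R$ is a Coxeter
group of rank at most $4$, its order is divisible by $9$, and the product of any two
of its reflections has order at most $4$. So $R$ is $2A_2$ or $F_4$. The first is
complemented by Lemma~\ref{lemma:typeA} and Corollary~\ref{cor:components}.

If $R = F_4$, then $N$ is the preimage of $\Sym(3)\wr\Sym(2)$. Hence $|N:R| = 4$ and
$N\ne\rou_4R$. Let $\delta$ be the real matrix that rotates each of the planes
$\langle\eps_1,\eps_2\rangle$ and $\langle\eps_3,\eps_4\rangle$ through $\pi/4$. It
interchanges the long and short root lines of $F_4$. By \eqref{eqn:real}, $N$
contains $\lambda\delta$ for some root of unity $\lambda$. The entries of
$\lambda\delta$ lie in $\Q(i)$, so $\lambda^4 = -1 = \delta^4$. Thus $\lambda\delta$
has order $4$ and its square is not real. It generates a complement.

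Now let the shape be $5\,1$ or $6$. Suppose first that $R$ has at most one reflection
in each frame. Then the reflections over the Coxeter generators of $\phi(R)$ satisfy
the Coxeter relations and generate $R$, so $R\simeq\phi(R)$. As $\Sym(6)$ has no
faithful representation of degree $4$, the type of $R$ is $A_4$, and
Lemma~\ref{lemma:typeA} applies.

Otherwise, the product of two reflections in one frame is a non-scalar element of
$R\cap E$. An element of $R$ of order $5$ does not centralise the irreducible group
$E$. It therefore acts non-trivially, and hence irreducibly, on
$E/\rou_4\simeq\Z_2^4$. It follows that $E\subseteq\rou_4R$, so that $R$ contains
every frame that it meets. Thus $R$ is $G_{29}$ or $G_{31}$, and $N = R$.
\end{proof}

\begin{thm}\label{thm:31}
Let $G = G_{31}$. If $R$ is listed in Table~\ref{tbl:main}, then $N/R$ contains an
obstruction. Otherwise $R$ is complemented.
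\end{thm}

\begin{proof}
By Example~\ref{ex:42}, a reflection subgroup of $G(4,2,4)$ has an obstruction in
that group if and only if
\begin{equation}\label{eqn:blocks}
\begin{gathered}
  \text{it has a block $G(2,2,2)$ or $G(2,2,4)$, or at least two blocks}\\
  \text{from among $G(2,1,1)$, $G(2,1,3)$, $G(4,2,2)$ and $G(4,2,3)$.}
\end{gathered}
\end{equation}
The block sizes add up to $4$, so these subgroups have the types
\begin{gather*}
  2A_1\text{ (non-parabolic)},\quad 3A_1,\quad 4A_1,\quad 2A_1+B_2,\quad A_1+B_3,
  \quad D_4,\\
  A_1+G(4,2,2),\quad 2A_1+G(4,2,2),\quad 2G(4,2,2),\quad A_1+G(4,2,3).
\end{gather*}
These are the types in the table.

Suppose that $R$ is listed. If it has a component $A_1$, we may take the root of that
component to be $\eps_1$. Then $R\subseteq G(4,2,4)$ and $\{1\}$ is a block
$G(2,1,1)$. Inspection of the blocks on the other three coordinates shows that
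\eqref{eqn:blocks} holds. If $R$ is $D_4$ or $2G(4,2,2)$, then by
Lemma~\ref{lemma:large} its shape is not $3^2$, $5\,1$ or $6$. So $\phi(R)$ preserves
a pair of points and we may again suppose that $R\subseteq G(4,2,4)$, where
\eqref{eqn:blocks} holds. In all cases there is an obstruction.

Suppose that $R\ne1$ is not listed. If $\phi(N)$ preserves a pair of points, we may
suppose that $N\subseteq G(4,2,4)$. Since \eqref{eqn:blocks} fails, $R$ is
complemented by Theorem~\ref{thm:imprim}. This covers the shapes $2\,1^4$, $2^21^2$,
$3\,2\,1$, $4\,1^2$ and $4\,2$. If the shape is $3\,1^3$, then $R$ is a proper
subgroup of $D_4$ of order divisible by $3$. So it is $A_2$ or $A_3$, and
Lemma~\ref{lemma:typeA} applies.

By Lemma~\ref{lemma:large}, the only case left is that of shape $2^3$, with a
3-element $x\in N$ permuting the three pairs cyclically. We may suppose that
$R\subseteq G(4,2,2)\times G(4,2,2)$, acting on $Y_1 = \langle\eps_1,\eps_2\rangle$
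and $Y_2 = \langle\eps_3,\eps_4\rangle$. The element $x$ normalises this product and
preserves $Y_1$ and $Y_2$. If $R$ has a root in $Y_j$, it therefore has a root in
$Y_j$ from each of the three frames, and the corresponding reflections generate
$G(4,2,2)$. As $R$ is not listed, we may suppose that $R = G(4,2,2)$, acting on $Y_1$.

Let $s\in E$ be the permutation matrix of $(1\,3)(2\,4)$. For $g = \diag(g_1,g_2)\in N$
we have
\[
  sgs^{-1}g^{-1} = \diag(g_2g_1^{-1},g_1g_2^{-1})\in E.
\]
The elements of $E$ that preserve $Y_1$ act on it as elements of $G(4,2,2)$. Hence
$g_2\in g_1R$ and $g\mapsto g_2$ is a lift. So $R$ is complemented.
\end{proof}

\begin{thm}\label{thm:29}
Let $G = G_{29}$. If $R$ is listed in Table~\ref{tbl:main}, then $N/R$ contains an
obstruction. Otherwise $R$ is complemented.
\end{thm}

\begin{proof}
Let $R\ne1$. We omit the point fixed by $\phi(G)$ and regard the shape as a partition
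of $5$. The shape $5$ is covered by Lemma~\ref{lemma:large}.

If the shape is $2^21$ or $4\,1$, then $\phi(N)$ fixes a second point and we may
suppose that $N\subseteq G(4,4,4)\subset G$. By Example~\ref{ex:44}, there is an
obstruction if $R$ has a block $G(2,2,2)$ and the other two coordinates do not form a
block $G(1,1,2)$; otherwise there is a complement. The group $G(2,2,2)$ on its own has
shape $2\,1^3$. So an obstruction occurs here exactly for the types $4A_1$ and
$2A_1+B_2$. No other listed subgroup has one of these two shapes. For $G(4,4,4)$ has no
reflection subgroup $A_1+B_3$ or $B_4$, and a subgroup $B_4$ containing $R = D_4$ would
lie in $N$.

If the shape is $2\,1^3$, $3\,1^2$ or $3\,2$, we may suppose that $\phi(G)$ fixes $1$
and that $\phi(N)$ is contained in $\Sym\{2,3,4\}\times\Sym\{5,6\}$. Then
$R\subseteq B_4$ and $N = \rou_4N_{B_4}(R)$. Let $\chi(g)$ be the determinant of $g$ on
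$\Fix_V(R)$. If the rank of $R$ is odd, then $\chi(i) = \pm i$, while $\chi(g) = \pm1$
for real $g$. So Lemma~\ref{lemma:chamber} gives a complement.

Let the rank be even. For shape $2\,1^3$ the group $R$ is diagonal, of type $2A_1$ or
$4A_1$. For shape $3\,1^2$ it is $A_2$ or $D_4$. For shape $3\,2$ it has a block of size
at least $3$ and a diagonal reflection, so it is $A_1+A_3$, $A_1+B_3$ or $B_4$.

If $R = 2A_1$, with roots $\eps_1$ and $\eps_2$, put $g = iy$, where $y$ fixes these
roots and rotates $\langle\eps_3,\eps_4\rangle$ through a right angle. If $R$ is $4A_1$
or $A_1+B_3$, put $g = i$. In all three cases $g^2\in R$ and every element of $gR$ acts
as $\pm i$ on the root line of a component $A_1$. So $gR$ is an obstruction. If
$R = D_4$, then $N = \rou_4B_4$ is also the normaliser of $R$ in $G(4,2,4)$, and
Example~\ref{ex:42} gives an obstruction.

The type $A_2$ is covered by Lemma~\ref{lemma:typeA}. If $R = A_1+A_3$, then
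$N_{B_4}(R) = R\times\{\pm1\}$ and so $N = R\times\rou_4$. If $R = B_4$, choose $y\in R$
with $y^2 = -1$; then $iy$ generates a complement.
\end{proof}

Theorem~\ref{thm:main} now follows from \S\ref{sec:reduction}, the classification of
Shephard and Todd, and Theorems \ref{thm:imprim}, \ref{thm:rk2}, \ref{thm:rk3},
\ref{thm:31} and~\ref{thm:29}.

\begin{cor}[Muraleedaran and Taylor \cite{MT}]\label{cor:para}
Every parabolic subgroup is complemented.
\end{cor}

\begin{proof}
A parabolic subgroup of $G(m,p,n)$ has at most one block with $d>1$. That block is
$G(m,p,k)$, so it has $f = q$ and $T = 0$, while $f' = 1$ for the other blocks. Thus
condition (b) of Theorem~\ref{thm:imprim} fails.

Each entry of Table~\ref{tbl:main} is either non-parabolic by definition, or a proper
subgroup of full rank, or the square of a reflection of order $4$, or one of $3A_1$ and
$A_1+G(4,2,2)$ in $G_{31}$. The last two are conjugate to proper subgroups of
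$G(4,2,3)$ of rank $3$. So no entry is parabolic.
\end{proof}

\begin{example}\label{ex:Q8}
Theorem~\ref{thm:main} does not extend to arbitrary finite groups with a normal
reflection subgroup. Let $Q_8\subset\SL_2(\C)$ be the quaternion group, let $\kappa$ be
a character of $Q_8$ of order $2$, and put
\[
  \Gamma = \{\,\diag(\lambda,h)\mid h\in Q_8,\ \lambda^2 = \kappa(h)\,\},\qquad
  R = \langle\diag(-1,1,1)\rangle.
\]
Every element of $\Gamma/R\simeq Q_8$ lifts to an element of the same order. But a
complement would give a character of $Q_8$ of order $4$, and there is none.
\end{example}

\section{The tables}\label{sec:tab}
The names $A_k$, $B_k$, $D_k$, $F_4$ and $I_2(m)$ denote Coxeter groups as usual, and
$\Z_4$ is the group generated by a reflection of order $4$. As in \cite{MT}, a sum of
types denotes a direct product of reflection groups with orthogonal supports, and $kX$
is the sum of $k$ copies of $X$.

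In Table~\ref{tbl:rk2} the triple of orders refers to the three orbits of lines. These
lie on axes of orders $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, according as $\bar G$ is
$\Alt(4)$, $\Sym(4)$ or $\Alt(5)$.

An unmarked entry in Table~\ref{tbl:main} stands for all reflection subgroups of that
type. A primitive group that does not appear there has all its reflection subgroups
complemented. According to Taylor's tables \cite{taylor2}, the entries account for $6$
conjugacy classes in $G_{29}$ and $14$ in $G_{31}$.

\begin{table}[ht]
\caption{The primitive groups of rank 2}\label{tbl:rk2}
\medskip\centering
\begin{tabular}{lcr@{\qquad}lcr@{\qquad}lcr}
\toprule
\multicolumn{3}{c}{$\Alt(4)$}&\multicolumn{3}{c}{$\Sym(4)$}&\multicolumn{3}{c}{$\Alt(5)$}\\
$G$&orders&$|Z|$&$G$&orders&$|Z|$&$G$&orders&$|Z|$\\
\midrule
$G_4$&$(1,3,1)$&2&$G_8$&$(1,1,4)$&4&$G_{16}$&$(1,1,5)$&10\\
$G_5$&$(1,3,3)$&6&$G_9$&$(2,1,4)$&8&$G_{17}$&$(2,1,5)$&20\\
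$G_6$&$(2,3,1)$&4&$G_{10}$&$(1,3,4)$&12&$G_{18}$&$(1,3,5)$&30\\
$G_7$&$(2,3,3)$&12&$G_{11}$&$(2,3,4)$&24&$G_{19}$&$(2,3,5)$&60\\
&&&$G_{12}$&$(2,1,1)$&2&$G_{20}$&$(1,3,1)$&6\\
&&&$G_{13}$&$(2,1,2)$&4&$G_{21}$&$(2,3,1)$&12\\
&&&$G_{14}$&$(2,3,1)$&6&$G_{22}$&$(2,1,1)$&4\\
&&&$G_{15}$&$(2,3,2)$&12&&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The reflection subgroups of primitive groups that are not
complemented}\label{tbl:main}
\medskip\centering
\begin{tabular}{ll}
\toprule
$G$&$R$\\
\midrule
$G_6$, $G_7$&$2A_1$\\
\addlinespace
$G_8$&$A_1$, $2A_1$, $A_1+\Z_4$, $G(4,2,2)$\\
$G_9$&$A_1^\dagger$, $2A_1$, $A_1+\Z_4$, $2\Z_4$, $B_2$, $I_2(6)$, $G(4,2,2)$,
  $G(8,4,2)$, $G_{13}$\\
$G_{10}$&the types listed for $G_8$, and $G_7$\\
$G_{11}$&the types listed for $G_9$, and $G(6,2,2)$, $G_4$, $G_5$, $G_6$, $G_7$, $G_{15}$\\
$G_{12}$, $G_{14}$&$B_2$\\
$G_{13}$&$2A_1$, $B_2^*$, $I_2(6)$\\
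$G_{15}$&$2A_1$, $B_2^*$, $I_2(6)$, $G(6,2,2)$, $G_5$\\
\addlinespace
$G_{17}$&$2A_1$, $I_2(6)$, $I_2(10)$, $G(10,2,2)$\\
$G_{19}$&$2A_1$, $I_2(6)$, $I_2(10)$, $G(6,2,2)$, $G(10,2,2)$\\
$G_{21}$&$2A_1$, $I_2(6)$, $I_2(10)$, $G(6,2,2)$\\
$G_{22}$&$2A_1$, $I_2(6)$, $I_2(10)$\\
\midrule
$G_{29}$&$2A_1^\dagger$, $4A_1$, $2A_1+B_2$, $A_1+B_3$, $D_4^\ddagger$\\
\addlinespace
$G_{31}$&$2A_1^\dagger$, $3A_1$, $4A_1$, $2A_1+B_2$, $A_1+B_3$, $D_4$,\\
&$A_1+G(4,2,2)$, $2A_1+G(4,2,2)$, $2G(4,2,2)$, $A_1+G(4,2,3)$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{l}
$\dagger$ Only those that are not parabolic.\\
$*$ Only those whose four reflections are conjugate in $G$.\\
$\ddagger$ Only those contained in a reflection subgroup of $G$ of type $B_4$.
\end{tabular}
\end{table}

\clearpage
\end{document}
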